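\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\x}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\conv}{\mathrm{conv}}
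\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\BM}{\mathrm{BM}}

\title[Conifold transitions do not connect the toric web]{Conifold transitions do not connect the web of Calabi--Yau hypersurfaces in toric 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that conifold transitions generate a strictly smaller equivalence relation on simply connected projective Calabi--Yau 3-folds than extremal transitions do, already among hypersurfaces in weighted projective spaces. The resolved hypersurface of degree $1806$ in $\bP(1,42,258,602,903)$ is joined to the quintic by extremal transitions. We prove that no 3-fold obtained from it by deformations and flops is either end of a conifold transition, or of any small transition. More precisely, we determine its class under birational maps and deformations through Calabi--Yau 3-folds with terminal singularities.
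\end{abstract}

\maketitle

\section{Introduction}

Calabi--Yau 3-folds in this paper are complex projective 3-folds with Gorenstein terminal singularities, $K_X\sim 0$ and $H^1(\sO_X)=0$. An \emph{extremal transition} $\x\to X\rightsquigarrow\tX$ between smooth ones consists of a nontrivial birational contraction of $\x$ onto a normal projective variety $X$, followed by a smoothing of $X$. It is \emph{small} if only curves are contracted, and it is a \emph{conifold transition} if moreover $X$ has only ordinary double points (ODPs). Reid's fantasy \cite{reid} has given rise to two projective connectedness problems. One of them allows all extremal transitions \cite{gross}. The other allows only conifold transitions, together with deformations and flops \cite{wang}.

The evidence for the second comes from complete intersections in products of projective spaces (CICYs). Green and H\"ubsch \cite{gh} found that conifold transitions connect all of these, and S.-S.~Wang \cite[Theorem 1.1]{wang} gave a complete proof. Hypersurfaces in weighted projective spaces were connected in \cite{acjm,cggk}, and toric hypersurfaces are treated in \cite{ks,agnt}, but those chains contract divisors. One would like to know whether this can be avoided, that is, whether the web is connected by conifold transitions alone wherever it is connected by extremal ones (cf.~Rossi \cite{rossi}).

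Two limitations have been known. Conifold transitions preserve the fundamental group, while extremal transitions need not \cite{davies}. Also, there are nodes of the web that cannot be joined directly by a small transition \cite{rossi}. Neither fact restricts long chains of simply connected 3-folds. Our main result shows that such chains do not suffice.

\begin{theorem}[$=$ Theorem \ref{main} and Proposition \ref{chain}]\label{main-intro}
Let $X$ be a projective crepant resolution of a general hypersurface of degree $1806$ in $\bP(1,42,258,602,903)$.
\begin{enumerate}
\item No Calabi--Yau manifold obtained from $X$ by deformations and flops is either end of a small transition.
\item $X$ is simply connected, and it is joined to the quintic by extremal transitions, deformations and flops.
\end{enumerate}
\end{theorem}

Thus the theorem of Green and H\"ubsch fails for toric hypersurfaces, and some extremal transition between simply connected 3-folds cannot be replaced by any chain of conifold transitions (Corollary \ref{nofactor}).

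Let us describe the example. It compactifies an affine hypersurface
\begin{equation}\label{eqintro}
x_1^2+x_2^3+x_3^7+x_4^{43}+(\text{terms of lower weighted degree})=0,
\end{equation}
whose exponents begin Sylvester's sequence. We call a Calabi--Yau 3-fold a \emph{Sylvester 3-fold} if it is birational to a hypersurface (\ref{eqintro}) with terminal singularities. The smooth ones all have Hodge numbers $(251,251)$, so the first part of Theorem \ref{main-intro} follows from the next statement.

\begin{theorem}[$=$ Theorem \ref{family}]\label{family-intro}
If one fiber of a flat proper family of Calabi--Yau 3-folds over a connected base is a Sylvester 3-fold, then so is every fiber.
\end{theorem}

The equations (\ref{eqintro}) were studied by Alexeev \cite{alexeev}, who showed in every dimension that they give a complete family of log canonical varieties over a weighted projective space. We use his result, with a short proof included, to control degenerations.

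The main difficulty lies in the other direction. We must show that no small contraction of any minimal model can be smoothed, and with Picard number $251$ it is not practical to list the minimal models. We prove instead a uniform statement.

\begin{theorem}[$=$ Theorem \ref{indep}]\label{indep-intro}
Every Sylvester 3-fold has a small projective $\bQ$-factorialization whose exceptional locus is a disjoint union of $(-1,-1)$-curves with linearly independent numerical classes.
\end{theorem}

The idea is to scale away the lower terms of (\ref{eqintro}). The limit has one point that is not log canonical, but all flops take place at infinity and are unaffected by it. The limit also has a $\bC^*$-action under which the volume form has weight $-1$. This forces the contracted points to be ODPs, and it makes the equivariant intersection form definite on the exceptional curves. The last argument is an algebro-geometric analogue of Seidel's use of dilations to prove that disjoint Lagrangian spheres are homologically independent \cite{seidel}.

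The two lemmas on $\bC^*$-actions are in \S\ref{prel}, and the hypersurfaces are described in \S\ref{sylv}. Theorems \ref{indep-intro} and \ref{family-intro} are proved in \S\ref{models} and \S\ref{web}. The final section gives the chain to the quintic.

\section{Preliminaries}\label{prel}

A \emph{$(-1,-1)$-curve} is a smooth rational curve in the smooth locus of a 3-fold with normal bundle $\sO(-1)^{\oplus2}$. An \emph{$H$-flopping contraction} is a small contraction for which $K$ is relatively numerically trivial and $-H$ is relatively ample. We first state the results that we quote.

\begin{theorem}[\cite{flops}, {\cite[Chapter 6]{km98}}, {\cite[(11.10)]{km92}}]\label{flopthm}
\leavevmode
\begin{enumerate}
\item A birational map of Calabi--Yau 3-folds is an isomorphism in codimension one. If both are $\bQ$-factorial, it is a composite of flops.
\item Let $H$ be an effective $\bQ$-Cartier divisor on a terminal 3-fold. Then $H$-flops exist and preserve the analytic singularities, and every sequence of $H$-flops is finite.
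\item Given a flat deformation of a terminal 3-fold and of the $\bQ$-line bundle $H$ over a germ, an $H$-flopping contraction and its flop extend over the germ, compatibly with base change. This is local near the contracted curves.
\end{enumerate}
\end{theorem}

The next statement is a special case of Fujino's theorems for arbitrary pairs.

\begin{theorem}[{\cite[Theorems 1.1 and 13.1]{fujino}}]\label{cone}
Let $Z$ be a normal projective variety and $\Theta$ an effective $\bQ$-divisor such that $K_Z+\Theta$ is $\bQ$-Cartier and $(Z,\Theta)$ is klt outside a finite set.
\begin{enumerate}
\item If $K_Z+\Theta$ is not nef, there is a $(K_Z+\Theta)$-negative extremal ray, and it has a contraction onto a projective variety.
\item A nef Cartier divisor $L$ with $L-(K_Z+\Theta)$ ample is semiample.
\end{enumerate}
\end{theorem}

We use inversion of adjunction in the following form \cite{kawakita}, \cite[Theorem 5.50]{km98}. Let $S$ be a normal Cartier divisor on a normal Gorenstein variety $Y$, and let $\Theta$ be an effective Cartier divisor not containing $S$. Then $(Y,S+\Theta)$ is log canonical (lc) near $S$ if and only if $(S,\Theta|_S)$ is lc. The pair $(Y,S)$ is plt near $S$ if and only if $S$ is klt.

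The Kuranishi space $\Def(X)$ of a Calabi--Yau 3-fold is smooth \cite{namikawa}, with tangent space $\mathrm{Ext}^1(\Omega^1_X,\sO_X)\simeq H^1(X_\reg,T)$. A small contraction $X'\to X$ of Calabi--Yau 3-folds extends to deformations of $X'$. This gives a map $\Def(X')\to\Def(X)$, whose differential is restriction to $X_\reg$ (see \cite{friedman}, \cite[(11.4)]{km92}, \cite[\S6]{wang}).

We now prove two lemmas. A form $\Omega$ has \emph{weight} $\kappa$ under a $\bC^*$-action if $g^*\Omega=g^\kappa\Omega$ for all $g\in\bC^*$.

\begin{lemma}\label{equiv}
Let $N$ be a complex 3-manifold with a holomorphic $\bC^*$-action and a nowhere vanishing holomorphic 3-form of weight $\kappa\ne0$. Then any disjoint $(-1,-1)$-curves $C_1,\dots,C_r\subset N$ are linearly independent in $H_2(N,\bR)$.
\end{lemma}

\begin{proof}
The curves are rigid, hence invariant. We work in $S^1$-equivariant cohomology, with $H^*_{S^1}(\mathrm{pt})=\bR[u]$. The normal bundle $\nu_i$ of $C_i$ splits equivariantly into two line bundles of degree $-1$. Let $t$ be the tangent weight and $a,b$ the normal weights at a fixed point of $C_i$, so that $t+a+b=\kappa$.

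If $t\ne0$, the weights at the other fixed point are $-t$, $a+t$, $b+t$. Localization gives
$$
\int_{C_i}e_{S^1}(\nu_i)=\Big(\frac{ab}{t}-\frac{(a+t)(b+t)}{t}\Big)u=-\kappa u .
$$
If $t=0$, then $e_{S^1}(\nu_i)=(au-[\mathrm{pt}])(bu-[\mathrm{pt}])$, and the integral is again $-\kappa u$.

Choose equivariant Thom forms $\tau_i$ of the $C_i$ in the Cartan model, with disjoint compact supports. For $c_i\in\bR$ and $\tau=\sum c_i\tau_i$ we get
$$
\int_N\tau^2=-\kappa u\sum c_i^2 .
$$
Suppose that $\sum c_i[C_i]=0$. By Poincar\'e duality, the 4-form component of $\tau$ equals $d\eta$ for a compactly supported 3-form $\eta$, which we may take invariant. The form $\tau'=\tau-d_{S^1}\eta$ has components of form degree at most $2$, so $\tau'^2$ has no component of degree $6$. Stokes' theorem gives $\int\tau^2=\int\tau'^2=0$. Hence all $c_i$ vanish.
\end{proof}

\begin{lemma}\label{odp}
Let $\bC^*$ act on an algebraic 3-fold, and let $p$ be a Gorenstein terminal singular point. If the canonical sheaf has a generator at $p$ of weight $\pm1$, then $p$ is an ODP.
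\end{lemma}

\begin{proof}
The point $p$ is an isolated hypersurface singularity of multiplicity two, and it is fixed. Its complete local ring is equivariantly isomorphic to $\bC[[y_1,\dots,y_4]]/(g)$, where $y_j$ has weight $w_j\in\bZ$ and $g$ is homogeneous of some weight $\delta$. After inverting the action we may assume that $\delta\geqslant0$. The residue of $dy_1\cdots dy_4/g$ is a homogeneous generator of the canonical sheaf, and homogeneous units have weight zero. Therefore
\begin{equation}\label{kappa}
\sum w_j-\delta=\pm1 .
\end{equation}
The coordinate changes in the splitting lemma respect weights. So we may write $g=Q(y')+g'(y'')$, where $Q$ is a nondegenerate quadratic form in $r\geqslant1$ variables and $g'$ has order at least $3$. The weights of the variables $y'$ add up to $r\delta/2$.

Suppose that $r<4$. Then $g'$ has an isolated critical point. Among the indices of $y''$ consider the disjoint sets
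\begin{align*}
I&=\{j : w_j\leqslant0\}, & J&=\{j : w_j\geqslant\delta\} &&\text{if }\delta>0,\\
I&=\{j : w_j<0\}, & J&=\{j : w_j>0\} &&\text{if }\delta=0 .
\end{align*}
The derivative $\partial_kg'$ has weight $\delta-w_k$ and no constant term. Hence it vanishes on the coordinate subspace indexed by $I$ unless $k\in J$, and on the one indexed by $J$ unless $k\in I$. Since the critical point is isolated, $|I|=|J|$.

There are at most three variables $y''$. So if these sets are nonempty, then $I=\{i\}$, $J=\{j\}$, and $g'$ contains monomials $y_i^ay_j$ and $y_iy_j^b$ with $a,b\geqslant2$. This gives $(a-1)w_i=(b-1)w_j$, although $w_i\leqslant0<w_j$. Thus $I=J=\varnothing$. The case $\delta=0$ now contradicts (\ref{kappa}). So the variables $y''$ have positive weights and $\delta\geqslant3$.

We next change the weights of $y'$. If $\delta$ is even, give each of them weight $\delta/2$. If $\delta$ is odd, replace the weights below $\delta/2$ by $1$ and those above by $\delta-1$. Then $Q$ still has weight $\delta$, and (\ref{kappa}) still holds. Now $g$ is a weighted homogeneous polynomial with positive integer weights, which have no common factor by (\ref{kappa}). The exceptional divisor of the weighted blow-up of $\{g=0\}$ has discrepancy $\sum w_j-\delta-1\leqslant0$. This contradicts terminality, so $r=4$.
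\end{proof}

\section{Sylvester Hypersurfaces and Parameter Spaces}\label{sylv}

Put $(a_1,a_2,a_3,a_4)=(2,3,7,43)$ and $d_n=a_1\cdots a_n$. Then $a_n=d_{n-1}+1$ and $\sum_{i\leqslant n}1/a_i=1-1/d_n$. Let $f_n=\sum_{i\leqslant n}x_i^{a_i}$. Let $\sA_n$ be the affine space of polynomials
$$
F=f_n+\sum_\alpha u_\alpha x^\alpha,\qquad 0\leqslant\alpha_i\leqslant a_i-2,\qquad \sum_{i\leqslant n}\alpha_i/a_i<1 .
$$
For $n=4$ we drop the index. Thus $d=1806$, and the weights $q_i=d/a_i$ of the $x_i$ are $903,602,258,42$, with sum $d-1$.

Every polynomial with weighted leading form $f$ can be moved into $\sA$ by completing the power in $x_1,x_2,x_3,x_4$ in turn. The action $\lambda\cdot x=(\lambda^{q_i}x_i)$ induces an action on $\sA$,
\begin{equation}\label{scale}
F_\lambda(x)=\lambda^dF(\lambda^{-1}\cdot x)=f+\sum\lambda^{d-\deg x^\alpha}u_\alpha x^\alpha ,
\end{equation}
in which all exponents of $\lambda$ are positive.

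For $F\in\sA$ let $U_F=\{F=0\}\subset\bC^4$. The leading form of $\partial_iF$ is a multiple of $x_i^{a_i-1}$, so $U_F$ has finitely many singular points. It is normal and irreducible.

\begin{proposition}[\cite{alexeev}]\label{lc}
If $F\in\sA_n$ and $F\ne f_n$, then the pair $(\bC^n,\{F=0\})$ is lc. In particular $U_F$ is lc for every $F\in\sA\setminus\{f\}$.
\end{proposition}

\begin{proof}
The case $n=1$ is clear, and we use induction. Put $h=d_{n-1}$ and write
$$
F=f_{n-1}(x')+\sum_\beta c_\beta(x_n)x'^\beta,\qquad k_\beta=h\Big(1-\sum\beta_i/a_i\Big),
$$
where $\beta$ runs over the exponents allowed in $\sA_{n-1}$. We have $k_0=h$ and $\deg c_0=h+1$. For $\beta\ne0$, the number $k_\beta$ is an integer with $0<k_\beta<h$. Since $\deg c_\beta<(h+1)k_\beta/h$, we get $\deg c_\beta\leqslant k_\beta$.

Suppose that the pair is not lc at a point $p$ with $x_n(p)=c$. By inversion of adjunction and induction, all $c_\beta$ vanish at $c$ and $p=(0,c)$. Put $s=x_n-c$ and $\mu=\min_\beta\ord_s(c_\beta)/k_\beta>0$. Give $x_i$ the weight $\mu h/a_i$ for $i<n$, and give $s$ the weight $1$. The initial form $G$ of $F$ at $p$ has weight $\mu h$.

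The restriction of $G$ to $s=s_0\neq0$ lies in $\sA_{n-1}\setminus\{f_{n-1}\}$, and its restriction to $s=0$ is $f_{n-1}$. So $(\bC^n,\{G=0\})$ is lc away from $p$.

Assume that $\mu\leqslant1$. Then the sum $\mu(h-1)+1$ of the weights is at least $\mu h$. Hence the exceptional divisor $E$ of the weighted blow-up has coefficient at most $1$ in the crepant pull-back of $\{F=0\}$. In the smooth orbifold charts of the blow-up, the strict transform of $\{F=0\}$ cuts out on $E$ the lc pair defined by $G$. Inversion of adjunction along $E$ shows that the original pair is lc at $p$, a contradiction.

Therefore $\mu>1$. The degree bounds force $c_\beta=0$ for $\beta\ne0$ and $c_0=(x_n-c)^{a_n}$. As $c_0$ has no term $x_n^{a_n-1}$, we get $c=0$ and $F=f_n$.
\end{proof}

We compactify $U_F$ following Batyrev \cite{batyrev}. The space $\bP=\bP(1,q_1,\dots,q_4)$, with coordinates $x_0,\dots,x_4$, is defined by the fan over the faces of the reflexive simplex
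$$
\nabla=\conv(e_1,\dots,e_4,v),\qquad v=-(q_1,\dots,q_4).
$$
To $\rho=-(b_1,\dots,b_4)\in\bZ^4$ attach the integers $m=1+\sum b_i$ and $k_i=m-a_ib_i$. The barycentric coordinates of $\rho$ are $k_i/a_i$ at $e_i$ and $m/d$ at $v$. Since $q_i\equiv-1 \pmod{a_i}$, this identifies $\bZ^4$ with the set of integer solutions of
\begin{equation}\label{points}
m+\sum q_ik_i=d ,
\end{equation}
and the lattice points of $\nabla$ with the nonnegative solutions. Equation (\ref{points}) also describes the monomials of degree $d$ on $\bP$, so $\nabla$ is isomorphic to its dual. The points of $\nabla\cap\bZ^4$ with $m=0$ are the $e_i$. For the others $k_i<a_i$, so that
\begin{equation}\label{nonneg}
b_i=\lfloor m/a_i\rfloor\geqslant0 .
\end{equation}

Fix a projective crepant toric morphism $V\to\bP$ given by a maximal triangulation of $\partial\nabla$. The singular points of $V$ are torus fixed points \cite{batyrev}. The chart $\bC^4=\{x_0\ne0\}$ is not modified. Write $V_\rho$ for the toric divisor of a nonzero lattice point $\rho\in\nabla$. Let $X_F\subset V$ be the anticanonical hypersurface defined by $F$, and call $B_F=X_F\setminus U_F$ its \emph{boundary}.

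Consider the orbit of $\bP$ on which $x_0=0$ and exactly the $x_i$ with $i\in I$ are nonzero. On it the equation is $\sum_{i\in I}x_i^{a_i}=0$. Since the $a_i$ are pairwise coprime, the ratios $x_i^{a_i}/x_j^{a_j}$, for fixed $j\in I$, are coordinates on this orbit. So the equation defines the empty set if $|I|=1$, and an open subset of a hyperplane otherwise. Each orbit in $V\setminus\bC^4$ maps onto such an orbit, as the projection from a product with a torus. We conclude the following for every $F\in\sA$, including $F=f$.
\begin{itemize}
\item $X_F$ lies in the smooth locus of $V$, and the family $\{X_F\}_{F\in\sA}$ is smooth along the boundary.
\item The components of $B_F$ are smooth rational surfaces $D_\rho=X_F\cap V_\rho$. They are indexed by the set $R$ of lattice points of $\nabla$ with $m>0$ and at least two $k_i$ equal to zero.
\end{itemize}
Counting solutions of (\ref{points}) with no, one or two nonzero $k_i$ gives
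$$
|R|=1+\sum_i(a_i-1)+\frac12\sum_{i<j}(a_i-1)(a_j-1)=1+51+199=251 .
$$
By adjunction $X_F$ is Gorenstein, and its canonical sheaf is generated by the residue of $dx_1\cdots dx_4/F$. The sequence $0\to\omega_V\to\sO_V\to\sO_{X_F}\to0$ gives $H^1(\sO_{X_F})=H^2(\sO_{X_F})=0$.

\begin{proposition}\label{class}
For every $F\in\sA$, the divisors $D_\rho$, $\rho\in R$, form a basis of the class group $\Cl(X_F)$. The class of an effective divisor has nonnegative coordinates in this basis.
\end{proposition}

\begin{proof}
Let $r=\sum|x_i|^{2a_i}$. The link $\Sigma=U_f\cap\{r=1\}$ is a transverse intersection, and it is an integral homology 5-sphere because the $a_i$ are pairwise coprime \cite{brieskorn}. By (\ref{scale}), all large level sets of $r$ meet $U_F$ transversally in a copy of $\Sigma$. So $U_F$ is obtained from a compact set $M$ by attaching $\Sigma\times[0,\infty)$, and its Borel--Moore homology is $H^{\BM}_k(U_F)=H_k(M,\Sigma)$.

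As $U_F$ is an affine 3-fold, $H_k(M)=0$ for $k>3$. Since $H_3(\Sigma)=H_4(\Sigma)=0$, it follows that
\begin{equation}\label{bm}
H_4^{\BM}(U_F,\bZ)=H_5^{\BM}(U_F,\bZ)=0 .
\end{equation}
These groups do not change when finitely many points are removed.

Let $Y\to X_F$ be a resolution that is an isomorphism over the smooth locus. By (\ref{bm}) and the localization sequence, $H_5(Y)=0$, and $H_4(Y)=H^2(Y,\bZ)$ is freely generated by the $D_\rho$ and the exceptional divisors. Thus $b_1(Y)=0$, and the same divisors freely generate $\mathrm{Pic}(Y)$. This proves the first assertion.

An effective divisor is therefore cut out on $U_F$ by a regular function $\psi\ne0$. For the second assertion it suffices to show that $\ord_{D_\rho}\psi\leqslant0$ for every $\rho=-(b_i)\in R$.

Give $x_i$ the degree $b_i$, which is nonnegative by (\ref{nonneg}). The leading form of $F$ is then the irreducible polynomial $f_\rho=\sum_{k_i=0}x_i^{a_i}$, and it defines $D_\rho$ in the open orbit of $V_\rho$. Represent $\psi$ by a polynomial $P$ of least degree. The leading form of $P$ is not divisible by $f_\rho$, since otherwise we could lower the degree by subtracting a multiple of $F$. Hence $\ord_{D_\rho}\psi=-\deg P\leqslant0$.
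\end{proof}

The $D_\rho$ lie in the smooth locus, so every $X_F$ is factorial.

\begin{proposition}\label{versal}
Every small deformation of $X_F$ is birational to $U_{F'}$ for some $F'\in\sA$ close to $F$.
\end{proposition}

\begin{proof}
Write $X=X_F$. Let $V_\rho$ be any toric divisor and $D=X\cap V_\rho$. Serre duality and $H^1(\sO_X)=H^2(\sO_X)=0$ give
$$
H^1(\sO_X(D))^\vee\simeq H^2(\sO_X(-D))\simeq H^1(\sO_D).
$$
This vanishes if $D$ is empty or a boundary component. In the remaining case $\rho=e_i$, the divisor $D$ is nef and big on the toric 3-fold $V_\rho$. Then $H^1(\sO_D)\simeq H^2(\sO_{V_\rho}(-D))=0$ by the Kawamata--Viehweg theorem.

The toric Euler sequence now gives $H^1(T_V|_X)=0$. By the conormal sequence and $H^1(\sO_V)=0$, the Kodaira--Spencer map
$$
H^0(V,-K_V)\to\mathrm{Ext}^1(\Omega^1_X,\sO_X)
$$
is onto. The anticanonical family has a smooth base, so it is versal at $X$. Finally, the only monomials of degree $d$ in $x_1,\dots,x_4$ are the $x_i^{a_i}$. Rescaling the variables and completing powers therefore moves a nearby equation into $\sA$.
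\end{proof}

\section{Birational Models}\label{models}

\begin{definition}
A \emph{Sylvester 3-fold} is a Calabi--Yau 3-fold birational to $U_F$ for some $F\in\sA$ such that $U_F$ has terminal singularities.
\end{definition}

For such $F$ the variety $X_F$ is itself a Sylvester 3-fold. Note that $F\ne f$, because the weighted blow-up of the vertex of $U_f$ has discrepancy $-2$. On any variety isomorphic to $X_F$ in codimension one, we write $D_\rho$ for the strict transform of $D_\rho$.

\begin{lemma}\label{open}
Let $X$ be a Sylvester 3-fold with equation $F$, and let $H$ be an ample Cartier divisor on $X$. Then $H\sim\sum h_\rho D_\rho$ with all $h_\rho>0$, and $X\setminus\bigcup D_\rho\simeq U_F$.
\end{lemma}

\begin{proof}
By Theorem \ref{flopthm}(1), $X$ and $X_F$ are isomorphic in codimension one. For large $n$ the class $nH-\sum D_\rho$ is effective, so $h_\rho>0$ by Proposition \ref{class}. Hence $X\setminus\bigcup D_\rho$ is affine. It is normal and isomorphic to $U_F$ in codimension one, so the two have the same coordinate ring.
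\end{proof}

\begin{corollary}\label{hodge}
A smooth Sylvester 3-fold is simply connected and has $h^{1,1}=h^{2,1}=251$.
\end{corollary}

\begin{proof}
By Lemma \ref{open}, the corresponding $X_F$ is smooth. Flops preserve the fundamental group and the Hodge numbers, and the smooth $X_F$ form a connected family. So it is enough to treat $F=f+1$. Here $U_F$ is the Milnor fiber of $f$, which is simply connected, and hence so is $X_F$. Proposition \ref{class} gives $h^{1,1}=251$. Since $\nabla$ is self-dual, Batyrev's mirror formula \cite{batyrev} gives $h^{2,1}=h^{1,1}$.
\end{proof}

\begin{theorem}\label{indep}
Let $X$ be a Sylvester 3-fold. There is a small projective morphism $X'\to X$, with $X'$ a factorial Calabi--Yau 3-fold, whose exceptional locus is a (possibly empty) disjoint union of $(-1,-1)$-curves with linearly independent numerical classes.
\end{theorem}

\begin{proof}
Fix $F$ and an ample divisor $H=\sum h_\rho D_\rho$ on $X$ as in Lemma \ref{open}. We write $H$ for the same combination of the $D_\rho$ on every variety below.

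The hypersurfaces $X_{F_\lambda}$ form a flat family $\cZ_0$ over a disk. For $\lambda\ne0$ the torus action identifies the fiber with $X_F$ and preserves each $D_\rho$. The central fiber $Z_0=X_f$ is smooth away from the vertex $o\in U_f$. It has a $\bC^*$-action that preserves each $D_\rho$, and its volume form has weight $\sum q_i-d=-1$.

\smallskip
\emph{Step 1. We make $H$ nef on the central fiber by flops.}
We construct $H$-flops $Z_0\dashrightarrow Z_1\dashrightarrow\cdots$ with the following properties.
\begin{enumerate}
\item[(a)] $Z_j$ is projective and smooth away from $o$. It contains $U_f$, with complement $\bigcup D_\rho$.
\item[(b)] $Z_j$ is the central fiber of a flat proper family $\cZ_j$ over a disk. There is a bimeromorphic map $\cZ_0\dashrightarrow\cZ_j$ that is an isomorphism in codimension one on each fiber, and $\cZ_j$ is smooth over the disk along the transforms of the $D_\rho$.
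\end{enumerate}
Suppose that $Z_j$ is given. By Proposition \ref{class}, every divisor on $Z_j$ is linearly equivalent to a combination of the $D_\rho$, so its class extends to a line bundle on $\cZ_j$. Intersection numbers are constant in the family, and an ample class stays ample on nearby fibers.

On a fiber over $\lambda\ne0$, a multiple of $H$ has no fixed component, because $H$ is ample on $X$. It follows that
\begin{equation}\label{mov}
H\cdot D_\rho\cdot A\geqslant0\quad\text{for all $\rho\in R$ and all ample $A$ on $Z_j$.}
\end{equation}

Assume that $H$ is not nef on $Z_j$. For small $\varepsilon>0$ the pair $(Z_j,\varepsilon H)$ is klt away from $o$. Theorem \ref{cone} gives the contraction $\varphi$ of an $H$-negative extremal ray. All contracted curves lie in the support $\bigcup D_\rho$ of $H$.

We claim that $\varphi$ is small. If it contracts $D_\rho$ to a point, then $H\cdot D_\rho\cdot A<0$ for $A$ ample. If it contracts $D_\rho$ to a curve, let $L$ be the pull-back of an ample divisor. Then $H\cdot D_\rho\cdot(A+nL)<0$ for large $n$. Both cases contradict (\ref{mov}).

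So $\varphi$ is an $H$-flopping contraction whose curves lie in the smooth locus. Let $Z_{j+1}$ be its flop. It satisfies (a) by Theorem \ref{flopthm}(2), since the complement of the affine set $U_f$ has pure codimension one. It satisfies (b) by Theorem \ref{flopthm}(3), applied near the flopping curves, after shrinking the disk. The process stops, because after resolving $o$ it is a sequence of $H$-flops of smooth 3-folds. Let $Z'\subset\cZ'$ be the last term. Then $H$ is nef on $Z'$.

\smallskip
\emph{Step 2. The nearby fiber is a $\bQ$-factorialization of $X$.}
Fix an ample combination $A$ of the $D_\rho$ on $Z'$. For all small $\lambda\ne0$ it is ample on the fiber $\cZ'_\lambda$. Therefore
$$
\cZ'_\lambda\simeq X':=\Proj\bigoplus_{n\geqslant0}H^0(X_F,nA),
$$
compatibly with the $D_\rho$. In particular this fiber does not depend on $\lambda$. It has the same singularities as $X_F$, and it is a factorial Calabi--Yau 3-fold.

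For each $n$, the class $nH+A$ is ample on $Z'$, hence on some nearby fiber, hence on $X'$. So $H$ is nef on $X'$. It is also big, hence semiample, and its section ring is that of $H$ on $X$. We obtain a small morphism $X'\to X$. In particular $H^2\cdot D_\rho>0$ on $X'$, and therefore on $Z'$, for every $\rho$.

\smallskip
\emph{Step 3. The curves on the central fiber.}
For small $\delta>0$ the divisor $H-\delta A$ is effective and supported on $\bigcup D_\rho$. Theorem \ref{cone}(2), with $\Theta=\varepsilon(H-\delta A)$, shows that $H$ is semiample on $Z'$. Let $\varphi:Z'\to W$ be the contraction that it defines.

A complete curve meeting $U_f$ also meets the support of $H$, so it is not contracted. No $D_\rho$ is contracted, by Step 2. Thus $\varphi$ is small, and its exceptional locus maps to Gorenstein terminal singular points of $W$.

Both $Z'$ and $W$ are defined by section rings of invariant divisors on $Z_0$, so they inherit the $\bC^*$-action. By Lemma \ref{odp} these singular points are ODPs. Hence the exceptional locus of $\varphi$ is a disjoint union of $(-1,-1)$-curves $C_1,\dots,C_r$.

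Lemma \ref{equiv} shows that the $C_i$ are independent in $H_2(N,\bR)$, where $N=Z'\setminus\{o\}$. By (\ref{bm}) and (a), the group $H^2(N,\bR)=H_4^{\BM}(N,\bR)$ is spanned by the $D_\rho$. So the matrix $(D_\rho\cdot C_i)$ has rank $r$.

\smallskip
\emph{Step 4. The curves on $X'$.}
The contraction $\varphi$ extends to $\Phi:\cZ'\to\cW$ over a smaller disk. Since $R^1\Phi_*\sO=0$, the exponential sequence shows that a line bundle of degree zero on $C_i$ is trivial near $C_i$. So $H$ descends to $\cW$. It is ample on $W$, hence on nearby fibers. Thus $\Phi_\lambda$ is the morphism $X'\to X$ for small $\lambda\ne0$.

The map $\Phi$ is an isomorphism away from small neighborhoods of the ODPs $\varphi(C_i)$. In each such neighborhood, $\cW_\lambda$ is either smooth or has a single ODP. On the other hand, each $C_i$ deforms to a $(-1,-1)$-curve in $\cZ'_\lambda$, which is $H$-trivial and hence contracted. So these $r$ curves form the whole exceptional locus of $X'\to X$. Their intersection matrix with the $D_\rho$ has rank $r$ by Step 3.
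\end{proof}

\section{Disconnecting the Conifold Web}\label{web}

We show that being a Sylvester 3-fold is preserved first by small deformations and then by specializations.

\begin{proposition}\label{openness}
Every small deformation of a Sylvester 3-fold is a Sylvester 3-fold.
\end{proposition}

\begin{proof}
Let $X'\to X$ be as in Theorem \ref{indep}, with exceptional locus $C=\coprod C_i$. Put $N=X'_\reg$, so that $X_\reg=N\setminus C$. The volume form identifies $T_N$ with $\Omega^2_N$, and we have an exact sequence
$$
H^1(N,T_N)\to H^1(N\setminus C,T_N)\to\bigoplus_iH^2_{C_i}(\Omega^2_N)\xrightarrow{\ \gamma\ }H^2(N,\Omega^2_N).
$$
For a $(-1,-1)$-curve, $H^2_{C_i}(\Omega^2_N)$ is the line spanned by the fundamental class \cite[\S4]{friedman}.

Suppose that $\gamma(\sum c_i[C_i])=0$. Each $D_\rho$ is a projective surface contained in $N$. Pulling back to a resolution of $D_\rho$ and integrating gives $\sum c_i\,D_\rho\cdot C_i=0$. By Theorem \ref{indep}, all $c_i$ vanish.

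So $\gamma$ is injective, and $\Def(X')\to\Def(X)$ is a submersion. Every small deformation of $X$ is therefore birational to a small deformation of $X'$. By parts (1) and (3) of Theorem \ref{flopthm}, it is birational to a small deformation of $X_F$; the line bundles involved extend because $H^2(\sO)=0$. By Proposition \ref{versal}, it is birational to $U_{F'}$ with $F'$ close to $F$. Finally $X_{F'}$ is terminal, since Gorenstein terminal 3-fold singularities are stable under deformation.
\end{proof}

The next proof begins with the standard comparison of two log canonical Calabi--Yau limits of one family.

\begin{proposition}\label{closed}
Let $\cX\to T$ be a flat projective family over a smooth connected algebraic curve, with uncountably many fibers that are Sylvester 3-folds. Let $X_0$ be a fiber that is a normal Gorenstein variety with canonical singularities. Then $X_0$ has a dense open subset isomorphic to $U_G$ for some $G\in\sA$. In particular, if $X_0$ is a Calabi--Yau 3-fold, then it is a Sylvester 3-fold.
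\end{proposition}

\begin{proof}
The family is defined over a countable algebraically closed field, so one of the Sylvester fibers lies over a point that is generic over this field. That fiber is carried to the geometric generic fiber by an isomorphism of fields $\bC\simeq\overline{\bC(T)}$. The constructions of \S\ref{sylv} are defined over $\bQ$.

After a finite base change, the generic fiber of $\cX$ is therefore isomorphic in codimension one to $X_F$, where $F\ne f$ has coefficients in $\bC(T)$. By Lemma \ref{open}, we may also assume that a relatively ample divisor $H$ is linearly equivalent on the generic fiber to $\sum h_\rho D_\rho$, with all $h_\rho>0$.

After a further base change and a rescaling (\ref{scale}), the coefficients $u_\alpha$ of $F$ are regular at $0$ and do not all vanish there. Let $G\in\sA\setminus\{f\}$ be the value of $F$ at $0$. Replace $T$ by the spectrum of its local ring at $0$, with parameter $t$. Let $\cY\subset V\times T$ be the family defined by $F$. Its central fiber $Y_0=X_G$ is lc by Proposition \ref{lc}.

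By inversion of adjunction, $(\cY,Y_0)$ is lc and $(\cX,X_0)$ is plt. Both relative canonical sheaves are trivial, because they are trivial on the generic fiber and the central fibers are integral. Their generators differ by a unit times a power of $t$. So there is an integer $k$ such that the log discrepancies satisfy
$$
a(E;\cY,Y_0)=a(E;\cX,X_0)+k\,\ord_E(t)
$$
for every divisor $E$ over $\cX$. Taking $E=X_0$ gives $k\geqslant0$. Taking $E=Y_0$ then gives $k=0$ and $a(Y_0;\cX,X_0)=0$. Since $(\cX,X_0)$ is plt, $X_0$ and $Y_0$ define the same valuation. Thus $\cX$ and $\cY$ are isomorphic in codimension one.

Let $\mathcal{D}_\rho\subset\cX$ be the closure of $D_\rho$. As $X_0$ is a principal prime divisor, $H\sim\sum h_\rho\mathcal{D}_\rho$ on $\cX$. So $\cX\setminus\bigcup\mathcal{D}_\rho$ is a normal affine scheme. It is isomorphic in codimension one to the normal affine scheme $\{F=0\}\subset\bC^4\times T$, and hence isomorphic to it over $T$. Restricting to $t=0$ gives the required open subset.
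\end{proof}

\begin{theorem}\label{family}
If one fiber of a flat proper family of Calabi--Yau 3-folds over a connected complex space is a Sylvester 3-fold, then so is every fiber.
\end{theorem}

\begin{proof}
Since $H^2(\sO)=0$, an ample line bundle on a fiber extends to nearby fibers. So the family is locally induced from the open subscheme $\mathscr{H}$ of a Hilbert scheme that parametrizes Calabi--Yau 3-folds. It suffices to show that the set $S\subset\mathscr{H}$ of Sylvester 3-folds is a union of connected components.

By Proposition \ref{openness}, $S$ is open in the analytic topology. Suppose that an irreducible component of $\mathscr{H}$ meets $S$. Any point of this component is joined to a point of $S$ by an irreducible curve, and that curve has uncountably many points in $S$. Proposition \ref{closed}, applied to its normalization, shows that the given point lies in $S$. So $S$ contains every irreducible component that it meets.
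\end{proof}

\begin{theorem}\label{main}
Let $X$ be a projective crepant resolution of a general hypersurface of degree $1806$ in $\bP(1,42,258,602,903)$. The Calabi--Yau manifolds obtained from $X$ by deformations and flops are exactly the smooth Sylvester 3-folds. They are simply connected, and none of them is either end of a small transition.
\end{theorem}

\begin{proof}
The manifold $X$ is a Sylvester 3-fold. This class is closed under flops by definition, and under deformations by Theorem \ref{family}. Conversely, its smooth members are simply connected and joined to one another by deformations and flops, by Corollary \ref{hodge} and its proof.

Let $\widehat Y\to Y\rightsquigarrow\widetilde Y$ be a small transition in which $\widehat Y$ or $\widetilde Y$ is a Sylvester 3-fold. The variety $Y$ is a Calabi--Yau 3-fold birational to $\widehat Y$. By Theorem \ref{family}, all three are Sylvester 3-folds. So $b_2(\widehat Y)=b_2(\widetilde Y)=251$.

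However, $Y$ has isolated hypersurface singularities, whose Milnor fibers are 2-connected. Hence $b_2(\widetilde Y)=b_2(Y)$. Moreover $H^2(Y,\bQ)$ injects into $H^2(\widehat Y,\bQ)$, and its image contains no ample class. Thus $b_2(\widetilde Y)<b_2(\widehat Y)$, a contradiction.
\end{proof}

\section{Further discussions on extremal transitions}\label{further}

It remains to join the Sylvester 3-folds to the quintic. The existence of such a chain is part of the computations in \cite{acjm,cggk}. We give a short explicit one, using the same method of nested polytopes (cf.~\cite{morrison}).

For a reflexive 4-polytope $P$, let $X(P)$ be a general anticanonical hypersurface in a toric 4-fold defined by a maximal projective triangulation of $\partial P$. It is a smooth Calabi--Yau 3-fold \cite{batyrev}.

\begin{lemma}\label{nested}
Let $P'\subset P$ be reflexive 4-polytopes. Up to flops, $X(P)$ either deforms to $X(P')$ or has an extremal transition to $X(P')$.
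\end{lemma}

\begin{proof}
The Laurent polynomial defining $X(P)$ also defines an anticanonical hypersurface $Y$ in the toric 4-fold of $P'$, and $Y$ deforms to $X(P')$. Every nonzero lattice point of $P'$ lies on $\partial P$, so $Y$ contains no toric divisor. Hence $Y$ is integral and birational to $X(P)$.

The dualizing sheaves of $Y$ and $X(P)$ are generated by the same residue form, which is regular on every resolution. So $Y$ is normal with canonical singularities. A $\bQ$-factorial terminalization of $Y$ is connected to $X(P)$ by flops, and is therefore smooth.
\end{proof}

\begin{proposition}\label{chain}
A smooth Sylvester 3-fold is joined to the quintic by extremal transitions, deformations and flops.
\end{proposition}

\begin{proof}
Put $v_n=-\sum_{i\leqslant n}(d_n/a_i)e_i$ and consider the reflexive $n$-simplices
$$
\nabla_n=\conv(e_1,\dots,e_n,v_n),\qquad
\Pi_n=\conv(e_1,\dots,e_{n-1},\,v_{n-1}\pm d_{n-1}e_n).
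$$
The vertices of the dual of $\Pi_n$ are the exponents of the monomials $x_1^{a_1},\dots,x_{n-1}^{a_{n-1}},x_n^{\pm1}$, each divided by $x_1\cdots x_{n-1}$.

We have $v_n=a_nv_{n-1}-d_{n-1}e_n$. So the shear $e_n\mapsto e_n+v_{n-1}$ sends $v_n$ to $v_{n-1}-d_{n-1}e_n$, and it maps $\nabla_n$ into $\Pi_n$. The simplex $\Pi_n$ also contains $\nabla_{n-1}$ and the points
$$
\pm e_n=\sum_{i<n}\frac{e_i}{a_i}+\frac{v_{n-1}\pm d_{n-1}e_n}{d_{n-1}} .
$$
Finally, $\nabla_2$ contains the triangle $Q=\conv(e_1,e_2,-e_1-e_2)$.

Write $I=[-1,1]$, and let $\oplus$ denote the free sum, which preserves reflexivity. Up to the shears, we obtain inclusions of reflexive polytopes
\begin{equation}\label{zigzag}
\nabla=\nabla_4\ \subset\ \Pi_4\ \supset\ \nabla_3\oplus I\ \subset\ \Pi_3\oplus I\ \supset\ Q\oplus I\oplus I .
\end{equation}
By Lemma \ref{nested}, $X(\nabla)$ is joined to the hypersurface of degree $(3,2,2)$ in $\bP^2\times\bP^1\times\bP^1$. This is a CICY, so conifold transitions join it to the quintic \cite{gh}, \cite[Theorem 1.1]{wang}.
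\end{proof}

\begin{corollary}\label{nofactor}
There is an extremal transition between simply connected Calabi--Yau manifolds whose ends are not joined by any chain of small transitions, deformations and flops.
\end{corollary}

\begin{proof}
The polytope $\Pi_4$ is dual to the simplex of $\bP(1,1,12,28,42)$, so $X(\Pi_4)$ is the well known toric hypersurface with Hodge numbers $(491,11)$ \cite{ks}. The first inclusion in (\ref{zigzag}) thus gives an extremal transition $\x\to X\rightsquigarrow\tX$ in which $\tX$ is a Sylvester 3-fold and $\x$ is not. Theorem \ref{main} excludes a chain between them.

Since $X$ is normal, specialization maps $\pi_1(\tX)=1$ onto $\pi_1(X)$. A resolution of klt singularities preserves the fundamental group \cite{takayama}, so $\x$ is simply connected as well.
\end{proof}

Proposition \ref{closed} also shows which contractions are needed in such a transition.

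\begin{corollary}
Let $\x\to X\rightsquigarrow\tX$ be an extremal transition in which $\tX$ is a Sylvester 3-fold and $\x$ is not. Then $\x\to X$ contracts a divisor to a point.
\end{corollary}

\begin{proof}
The variety $X$ is Gorenstein and canonical, with $H^2(\sO_X)=0$. So it lies in an irreducible component of a Hilbert scheme that contains a smooth Sylvester 3-fold. By Theorem \ref{family}, the general member of that component is a Sylvester 3-fold. Proposition \ref{closed} then gives a dense open subset $U_G\subset X$, and $U_G$ has isolated singularities. If no divisor is contracted to a point, the crepant resolution is small over $U_G$. Then $U_G$ is terminal, and $\x$ is a Sylvester 3-fold, a contradiction.
\end{proof}

Our arguments use projectivity throughout, and they do not address the non-K\"ahler transitions of Reid's original proposal \cite{reid}. Wang \cite[Question 2]{wang} asked whether every small transition can be replaced by a chain of conifold transitions. Corollary \ref{nofactor} gives a negative answer to the same question for extremal transitions, but does not decide it for small ones. The proof relies on special features of the exponents $2,3,7,43$, which suggests the following problem.

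\begin{question}
Is every simply connected Calabi--Yau 3-fold $X(P)$ that is not a Sylvester 3-fold joined to the quintic by conifold transitions, deformations and flops?
\end{question}

\begin{thebibliography}{99}

\bibitem{alexeev} V.~Alexeev, \emph{A tower of complete moduli spaces of Calabi--Yau $n$-folds}, arXiv:2511.16562.

\bibitem{agnt} L.~Anderson, J.~Gray, R.~Nally and W.~Taylor, \emph{An elliptic approach to Reid's fantasy}, arXiv:2606.08427.

\bibitem{acjm} A.~Avram, P.~Candelas, D.~Jan\v{c}i\'c and M.~Mandelberg, \emph{On the connectedness of the moduli space of Calabi--Yau manifolds}, Nuclear Phys. B \textbf{465} (1996).

\bibitem{batyrev} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem{brieskorn} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966).

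\bibitem{cggk} T.-M.~Chiang, B.~Greene, M.~Gross and Y.~Kanter, \emph{Black hole condensation and the web of Calabi--Yau manifolds}, Nuclear Phys. B Proc. Suppl. \textbf{46} (1996).

\bibitem{davies} R.~Davies, \emph{The expanding zoo of Calabi--Yau threefolds}, arXiv:1103.3156.

\bibitem{friedman} R.~Friedman, \emph{Simultaneous resolution of threefold double points}, Math. Ann. \textbf{274} (1986).

\bibitem{fujino} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{gh} P.~S.~Green and T.~H\"ubsch, \emph{Connecting moduli spaces of Calabi--Yau threefolds}, Comm. Math. Phys. \textbf{119} (1988).

\bibitem{gross} M.~Gross, \emph{Primitive Calabi--Yau threefolds}, J. Differential Geom. \textbf{45} (1997).

\bibitem{kawakita} M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

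\bibitem{flops} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989).

\bibitem{km92} J.~Koll\'ar and S.~Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem{km98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{ks} M.~Kreuzer and H.~Skarke, \emph{Complete classification of reflexive polyhedra in four dimensions}, Adv. Theor. Math. Phys. \textbf{4} (2000).

\bibitem{morrison} D.~R.~Morrison, \emph{Through the looking glass}, arXiv:alg-geom/9705028.

\bibitem{namikawa} Y.~Namikawa, \emph{On deformations of Calabi--Yau 3-folds with terminal singularities}, Topology \textbf{33} (1994).

\bibitem{reid} M.~Reid, \emph{The moduli space of 3-folds with $K=0$ may nevertheless be irreducible}, Math. Ann. \textbf{278} (1987).

\bibitem{rossi} M.~Rossi, \emph{Analytic equivalence of geometric transitions}, arXiv:0807.4110.

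\bibitem{seidel} P.~Seidel, \emph{Disjoinable Lagrangian spheres and dilations}, Invent. Math. \textbf{197} (2014).

\bibitem{takayama} S.~Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14} (2003).

\bibitem{wang} S.-S.~Wang, \emph{On the connectedness of the standard web of Calabi--Yau 3-folds and small transitions}, Asian J. Math. \textbf{22} (2018), 981--1004; arXiv:1603.03929.

\end{thebibliography}

\end{document}
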